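# Unbounded Non-Markov Enhancement of Maximum Power at Fixed Relaxation Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much reservoir memory can raise the maximum power of a quantum heat engine when it is not allowed to raise the relaxation rates. The hot bath is bosonic, with temperature $T_H$ and spectral density at most $\Gamma$ below a cutoff $\Omega\ll T_H$. It couples to the working medium through an operator of norm at most one. The best Markovian engine, over all media and protocols, has power of order $\Gamma\Omega$. We prove that, for $\Gamma T_H\le\Omega^2$, the optimum under the exact dynamics is $\Gamma T_H(\Omega/T_H)^{o(1)}$. The enhancement is therefore unbounded, and its sharp exponent in $T_H/\Omega$ is one. This exponent is attained with an efficiency that tends to the Carnot value.

## I. Introduction

The power of a small heat engine is limited by how fast it exchanges energy with its reservoirs. For reservoirs without memory this limit is well understood. The working medium obeys a Gorini–Kossakowski–Sudarshan–Lindblad (GKSL) equation, fast Otto cycles are optimal for a qubit [1,2], and every engine satisfies a power–efficiency trade-off whose prefactor is set by the transition rates [3–5]. Collective effects can enlarge that prefactor, through jump operators whose norm grows with the size of the medium [5–7].

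The role of memory is less clear. Abiuso and Giovannetti [8] coupled a qubit engine to damped ancillas belonging to its baths, and found that the maximum power of Carnot and Otto cycles increases. As they observe, the ancilla also opens a second thermalization channel. Anti-Zeno engines [9–11] outperform the Markovian version of the same cycle, because fast driving increases their overlap with the bath spectrum. Non-Markovian thermal operations increase the work per cycle [12]. None of these comparisons shows that memory can beat the best Markovian engine with the same available rates. The need to separate memory from rates has also been stressed for transfer yields [13].

General constraints are scarce. Shim and Yeo [14] found that a non-Markovian Brownian Otto engine stays below the Markovian trade-off. They asked whether a non-Markovian bound exists, and whether it lies below the Markovian one. Funo, Van Vu and Saito [15] derived a trade-off for classical generalized Langevin engines. Its prefactor can diverge, and in their worked example the height of the noise spectrum diverges with it.

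Here we cap both the spectral density and the norm of the coupling operator, and optimize everything else. Let $P_{\rm M}$ be the optimal power under golden-rule master equations, and $P_{\rm ex}$ the optimal power under the exact dynamics. Fix the Carnot efficiency $\eta_c=1-T_C/T_H\in(0,1)$ and let $N=T_H/\Omega\to\infty$. We prove, uniformly in $0<\Gamma\le\Omega/N$, that

$$
P_{\rm M}=\left[1+O(N^{-1})\right]\frac{\eta_c^2T_H}{8T_C}\,\Gamma\Omega,
\qquad
N^{-o(1)}\,\Gamma T_H\le P_{\rm ex}\le\eta_c\Gamma T_H. \tag{1}
$$

In particular,

$$
\boxed{P_{\rm ex}/P_{\rm M}=N^{1-o(1)}.} \tag{2}
$$

In this setting, no bound valid for non-Markovian engines can lie within a constant factor of the Markovian one.

The new result is the lower bound on $P_{\rm ex}$. The other statements in Eq. (1) follow from known methods [1–5,16], and we derive them to show that the exponent is sharp. The construction uses the bare ladder operator [17,18], phase estimation with a variable stopping time [19,20], uncomputation [21], high-order product formulas [22], and a Salem–Zygmund-type estimate [23].

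Section II defines the problem and solves its Markovian version. Section III bounds the exact power, presents the engine and interprets its advantage. Section IV concludes. The Appendices prove that the engine can be run with the allowed controls.

## II. Thermal machines with a Markovian hot bath

### A. The setup

We set $\hbar=k_B=1$. The working medium $\mathcal S$ has any finite dimension. Together with the hot bath it has Hamiltonian

$$
H(t)=H_S(t)+X(t)\otimes B+H_B, \tag{3}
$$

$$
H_B=\int_0^\infty\omega\,a_\omega^\dagger a_\omega\,d\omega,
\qquad
B=\int_0^\infty\sqrt{\frac{\gamma(\omega)}{2\pi}}\,(a_\omega+a_\omega^\dagger)\,d\omega .
$$

The bath starts uncorrelated with $\mathcal S$, in the thermal state with occupation $n(\omega)=(e^{\omega/T_H}-1)^{-1}$. It is never reset. The Hermitian controls $H_S(t)$ and $X(t)$ are periodic and piecewise continuous. The constraints are

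$$
\|X(t)\|\le1,\qquad 0\le\gamma(\omega)\le\Gamma,\qquad \gamma(\omega)=0\ \text{ for }\omega>\Omega. \tag{4}
$$

We also assume $\int\gamma(\omega)\,d\omega/\omega<\infty$, so that $B$ has finite variance.

As in Ref. [8], the medium touches one bath at a time. During cold strokes $X=0$, and $\mathcal S$ is subject to a GKSL dissipator $\mathcal D_C$ that fixes the Gibbs state of $H_S(t)$ at temperature $T_C$. Its strength is unrestricted.

In a *Markovian engine*, the hot contact is replaced by

$$
\mathcal D_H=\sum_\alpha\gamma(\omega_\alpha)\Big\{[n(\omega_\alpha)+1]\,\mathcal D[X_\alpha]+n(\omega_\alpha)\,\mathcal D[X_\alpha^\dagger]\Big\},
\qquad
\sum_\alpha\big(X_\alpha^\dagger X_\alpha+X_\alpha X_\alpha^\dagger\big)\le1 . \tag{5}
$$

Here $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$, and a jump of type $\alpha$ exchanges heat $\omega_\alpha>0$. The frequencies and jump operators may depend on time arbitrarily.

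This class contains the Davies and Floquet–Lindblad generators of Eq. (3). For them the $X_\alpha$ are frequency components of $X$, and the sum in Eq. (5) is bounded by a time average of $X^2$. Lamb shifts and pure dephasing may be added, since they carry no heat and do not lower the entropy.

### B. Energy exchanges and dissipation

Let $Q_H$ and $Q_C$ be the heats taken from the baths. Under the exact dynamics, $Q_H$ is the decrease of $\langle H_B\rangle$. In both descriptions $\dot Q_C={\rm Tr}[H_S\mathcal D_C\rho]$.

Up to a bounded term, the extracted work is $W=Q_H+Q_C$. It therefore includes all the work spent on the controls, including the switching of $X(t)$. The power $P$ and efficiency $\eta$ are the long-time values of $W/t$ and $W/Q_H$. If these limits do not exist, our bounds hold for every limit point. The optima $P_{\rm M}$ and $P_{\rm ex}$ are suprema over media, controls, cold contacts and spectral densities obeying Eq. (4).

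We now recall the argument of Refs. [3–5]. For a Markovian engine, write $\rho=\sum_ip_i|i\rangle\langle i|$ and define the fluxes

$$
w^+=\gamma\,n\,|\langle i|X_\alpha|j\rangle|^2p_i,\qquad
w^-=\gamma\,(n+1)\,|\langle i|X_\alpha|j\rangle|^2p_j .
$$

With sums running over $\alpha,i,j$, we have $\dot Q_H=\sum\omega_\alpha(w^+-w^-)$. The entropy production rate of the hot contact satisfies

$$
\sigma=\sum(w^+-w^-)\ln\frac{w^+}{w^-}
\ge2\sum\frac{(w^+-w^-)^2}{w^++w^-}
\ge\frac{\dot Q_H^2}{\Theta},
\qquad
\Theta=\frac{\Gamma\Omega(T_H+\Omega)}2 . \tag{6}
$$

The last step uses the Cauchy–Schwarz inequality, Eq. (5), and $\omega[n(\omega)+1]\le T_H+\omega$.

The entropy of $\mathcal S$ is bounded, and the cold contact obeys Spohn's inequality [24]. The time average of $\sigma$ is thus at most $(\eta_c-\eta)/T_C$ times that of $\dot Q_H$. Averaging Eq. (6) and using convexity gives

$$
P\le\frac{\Theta}{T_C}\,\eta(\eta_c-\eta)\le\frac{\eta_c^2\,\Gamma\Omega(T_H+\Omega)}{8T_C}. \tag{7}
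$$

### C. Power optimisation

A fast qubit Otto cycle [1,2] attains Eq. (7) at leading order. Take $X=\sigma^x$, $\gamma(\Omega)=\Gamma$, hot gap $\Omega$ and cold gap $(1-\eta_c/2)\Omega$. Let the hot stroke be short, and let the cold stroke thermalize the qubit in a much shorter time.

The equilibrium excited populations differ by $p_H-p_C=\eta_cT_H/(8NT_C)+O(N^{-3})$. The power tends to

$$
\frac{\eta_c\Omega}{2}\,\Gamma\,[2n(\Omega)+1]\,(p_H-p_C).
$$

Since $2n(\Omega)+1=2N+O(1/N)$, this proves the first part of Eq. (1).

## III. Thermal machines with a non-Markovian hot bath

### A. Upper bound on the power

We use the Araki–Woods representation [25], $a_\omega=\sqrt{n+1}\,c_\omega+\sqrt n\,d_\omega^\dagger$, in which the thermal state is the vacuum of $c$ and $d$. Let $\psi_0$ be a purification of the whole initial state. The operator

$$
\tilde H_B=\int\omega\,(c_\omega^\dagger c_\omega-d_\omega^\dagger d_\omega)\,d\omega
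$$

has the same commutators with the bath fields as $H_B$, and it annihilates $\psi_0$. Hence $Q_H(t)=-\langle\tilde H_B\rangle_t$.

Dilate each cold stroke to a unitary that does not act on the hot bath. Let $X^{\rm H}(s)$ be the coupling operator in the Heisenberg picture, and set $\phi(\omega)=\int_0^te^{i\omega s}X^{\rm H}(s)\psi_0\,ds$. Up to phases, the Heisenberg equations give

$$
c_\omega(t)\psi_0=\sqrt{\gamma(n+1)/2\pi}\;\phi(\omega),\qquad
d_\omega(t)\psi_0=\sqrt{\gamma n/2\pi}\;\phi(-\omega).
$$

Using $\omega n(\omega)\le T_H$ and Plancherel's theorem,

$$
Q_H(t)=\int_0^\infty\frac{d\omega}{2\pi}\,\omega\gamma\Big[n\|\phi(-\omega)\|^2-(n+1)\|\phi(\omega)\|^2\Big]\le\Gamma T_H\,t . \tag{8}
$$

This is a driven version of the sum-rule argument of Ref. [16].

The second law holds in its usual form [26]. Consider the relative entropy of the joint state with respect to the product of a maximally mixed medium and the thermal bath. It is nonnegative and is initially at most $\ln\dim\mathcal S$. It changes by $-Q_H/T_H$ during hot strokes and by at most $-Q_C/T_C$ during cold strokes. Therefore $\eta\le\eta_c$, and Eq. (8) gives $P_{\rm ex}\le\eta_c\Gamma T_H$.

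### B. The model

From now on $\Omega=1$, so that $T_H=N$ and $\Gamma\le1/N$. Fix $0<\varepsilon<1/10$, and define

$$
\xi=N^\varepsilon,\quad K=\lceil N\rceil,\quad \Delta=\frac1{4K},\quad
\kappa=\frac{\Gamma}{\xi^7},\quad \tau=\frac{\xi^5}{\Gamma},\quad t_c=\frac{\xi^8}{\Gamma}. \tag{9}
$$

The bath will have $K$ spectral lines of spacing $\Delta$ and half-width $\kappa$. A control pulse lasts $\tau$, and a cycle lasts $t_c$. We always take $N$ sufficiently large, with a threshold independent of $\Gamma$. Then

$$
\kappa\le\Delta/2,\qquad \kappa\tau=\xi^{-2},\qquad \Delta\tau\ge\xi^5/8,\qquad \kappa t_c=\xi . \tag{10}
$$

Choose a smooth even function $\chi$ supported in $(-1,1)$, with $0\le\chi\le1$ and $\int\chi^2=1$. The spectral density is the comb

$$
\gamma(\omega)=\Gamma\kappa\sum_{k=1}^Ku_k(\omega)^2,\qquad
u_k(\omega)=\frac1{\sqrt\kappa}\,\chi\Big(\frac{\omega-\omega_k}{\kappa}\Big),\qquad
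\omega_k=\frac12+k\Delta . \tag{11}
$$

It is supported in $[1/2,1]$ and obeys Eq. (4). The memory is thus created only by removing coupling from a flat spectrum.

Write $a(h)=\int h(\omega)a_\omega\,d\omega$ and $\Phi(h)=a(h)+a(h)^\dagger$. Then $B=g\sum_k\Phi(u_k)$, with $g^2=\Gamma\kappa/2\pi$.

The modes $a_k=a(u_k)$ are initially independent and thermal. The mean occupation of $a_k$ is an average of $n(\omega)$ over line $k$. Its vacuum probability $v_k$ therefore satisfies

$$
v_k=\frac{\omega_k}{N}\left[1+O(N^{-1})\right],\qquad 1-e^{-1/(2N)}\le v_k\le\frac1N . \tag{12}
$$

### C. Ideal cycle performance

Assign a *work qubit* to each line. Dropping the index $k$, define

$$
G=\sigma^+a+\sigma^-a^\dagger,\qquad G^2=a^\dagger a+\sigma^+\sigma^-,\qquad \sigma^+=|1\rangle\langle0| .
$$

The eigenvalues of $G$ are $0$ and $\pm\sqrt m$ with $m\ge1$. Let $A={\rm sgn}\,G$, with ${\rm sgn}\,0=1$. In the basis $|\text{qubit},\text{occupation}\rangle$, the unitary $\sigma^xA$ acts as

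$$
|0,m\rangle\mapsto|0,m-1\rangle\ \ (m\ge1),\qquad
|0,0\rangle\mapsto|1,0\rangle,\qquad
|1,m\rangle\mapsto|1,m+1\rangle . \tag{13}
$$

The ideal cycle has two steps:

1) The unitary $U_0=\prod_k\sigma^x_kA_k$ acts on the work qubits and the thermal hot bath.

2) The work qubits thermalize with the cold bath at gap $T_C/\xi$, which restores the excited population $p=(1+e^{1/\xi})^{-1}$.

To compute the heat, set $b_k=a((\omega-\omega_k)u_k)$. Since $\chi$ is even, $b_k$ commutes with every $a_l$ and $a_l^\dagger$. From $[\tilde H_B,a_k]=-\omega_ka_k-b_k$ we obtain

$$
[\tilde H_B,U_0]=\sum_k\Big(\omega_k[a_k^\dagger a_k,U_0]+[a_k^\dagger,U_0]\,b_k+[a_k,U_0]\,b_k^\dagger\Big). \tag{14}
$$

Equation (13) and $\sqrt{m+1}-\sqrt m\le1$ imply $\|[a_k,U_0]\|\le3$, and likewise for $a_k^\dagger$. Both $\|b_k\psi_0\|$ and $\|b_k^\dagger\psi_0\|$ are at most $\kappa\sqrt{2N+1}=O(N^{-1/2})$. Hence

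$$
Q_H^{(0)}=\sum_k\omega_k\big[(1-p)(1-v_k)-p\big]+O(\sqrt N),
\qquad
-Q_C^{(0)}=\frac{T_C}{\xi}(1-p)\sum_kv_k .
$$

Using $1-2p=(1-p)(1-e^{-1/\xi})$, Eq. (12) and $\xi^3\le\sqrt N$, we find

$$
Q_H^{(0)}=\frac{1-p}{\xi}\Big[1-\frac1{2\xi}+O(\xi^{-2})\Big]\sum_k\omega_k,
\qquad
-Q_C^{(0)}=\frac{T_C}{T_H}\,\frac{1-p}{\xi}\big[1+O(N^{-1})\big]\sum_k\omega_k . \tag{15}
$$

### D. Exact cycle performance

The difficulty is to realize $U_0$ quickly through one coupling operator of norm one. The Appendices prove the following statement.

**Proposition.** *For the bath (11) and sufficiently large $N$, there is an engine with $O(N\ln^3N)$ qubits, period $t_c$ and $\|X(t)\|\le1$ whose exact heats in each cycle are $Q_H^{(0)}+O(1)$ and $Q_C^{(0)}+O(1)$. The errors are uniform in $\Gamma$ and in the cycle number.*

The engine determines the sign of each $G_k$ coherently, applies that sign as a phase, and then undoes the test. The test starts with weak probes and strengthens them only while the answer is undecided. A probe of strength $\theta$ is needed with probability $O(1/(N\theta^2))$. The squared strengths of all $K$ lines therefore add up to $O(1)$ on average, which allows the lines to share one bounded coupling operator.

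We now apply the Proposition. Since $1-p\ge1/2$ and $\sum_k\omega_k\ge N/2$, Eq. (15) gives, in every cycle,

$$
Q_H\ge\frac{N}{5\xi},\qquad
\eta=1-\frac{T_C}{T_H}\Big[1+\frac1{2\xi}+O(\xi^{-2})\Big].
$$

The power is $\eta Q_H/t_c\ge\eta\,\Gamma N/(5\xi^9)$. For all sufficiently large $N$, it follows that

$$
\boxed{P\ge N^{-10\varepsilon}\,\Gamma T_H,\qquad \eta\ge\eta_c-N^{-\varepsilon}.} \tag{16}
$$

As $\varepsilon$ is arbitrary, this proves Eqs. (1) and (2). At its own efficiency, the engine exceeds the Markovian trade-off (7) by at least a constant times $N^{1-9\varepsilon}$.

### E. Entropy analysis

The following interpretation is not used in the proof.

A Markovian medium working at frequencies of order $\Omega$ can make about $N\Gamma$ jumps per unit time. A relative bias $b$ between absorptions and emissions brings in heat of order $b\Omega$ per jump. By Eq. (6), it also produces entropy of order $b^2$ per jump. Positive work then requires $b=O(1/N)$, so almost all jumps cancel.

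In Eq. (13) the bias is $1-2p\simeq1/(2\xi)$, which is far larger. The work qubit dictates the direction in which a quantum moves, and it changes state only when it meets an empty mode.

To achieve this the medium acquires a record about each line. Erasing that record in the cold bath would cost $T_C\ln2$ per bit, against a gain of at most $\Omega$ per line. The engine instead undoes the record by interacting again with the same hot modes. It can do so because the entire hot stroke is shorter than the memory time $1/\kappa$.

## IV. Conclusions

The power enhancement found in Ref. [8] survives a much stricter comparison. With rates and coupling norm capped, memory allows an engine to outperform every golden-rule Markovian engine by a factor $(T_H/\Omega)^{1-o(1)}$, and no larger exponent is possible. The energy scale of the optimal power changes from the bath cutoff to the bath temperature. The result holds for arbitrarily small $\Gamma/\Omega$, includes the work of switching, and requires neither a rotating-wave approximation nor a refreshed hot bath.

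The construction is asymptotic. It uses a large, fully controlled medium, and we have not optimized the threshold on $N$. The benchmark is the class of master equations (5), and we make no claim about the exact dynamics of a given smooth spectrum. It remains open whether the factor $N^{-o(1)}$ can be removed, and how much of the gain is available to a single qubit.

## Appendix A: Adaptive sign test

We use two notions of error. A quantity is *negligible* if it is $O(N^{-m})$ for every $m$. Given an accuracy parameter $D$, a quantity is *small* if it is $O(N^{c_0-D})$, with $c_0$ an absolute constant.

Only finitely many small quantities are estimated, so we can fix $D$ large enough that all of them are $o(1/N)$. Constants $C$ may depend on $\varepsilon$, $D$ and $T_C/T_H$, but not on $N$ or $\Gamma$.

Let $L=\lceil\ln^2N\rceil$, let $J$ be the least integer with $4^J\ge NL$, and set $\theta_j=2^{j-J}$ for $0\le j\le J$. Each line receives $L$ ancilla qubits for each stage $j$, giving $O(N\ln^3N)$ qubits in total. In Appendices A–C, $\psi_0$ describes a thermal bath, work qubits with excited population $p$, and ancillas in $|+\rangle$.

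Consider one line. We say that stage $j$ *stops* if the mean of $\sigma^y$ over its ancillas has modulus greater than $1/4$. Let $\Pi_j$ project onto the subspace where no earlier stage stops. On that subspace, stage $j$ is *active*. For each of its ancillas, stage $j$ applies

$$
\exp(-i\theta_j\Pi_jZG/2), \tag{A1}
$$

where $Z$ is the ancilla's $\sigma^z$.

Let $V$ be the product of these gates, applied in order of increasing $j$. Let $M$ be the ancilla observable equal to $-1$ if the first stopping stage has negative mean, and to $+1$ otherwise. Define

$$
U_1=\prod_k\sigma^x_kV_k^\dagger M_kV_k .
$$

No measurement is performed. However, later stages commute with the $\sigma^y$ operators of earlier ancillas, so their joint distribution is that of a classical sequential test. On the eigenspace $G=\lambda$, an active stage yields $L$ independent signs with mean $\sin(\theta_j\lambda)$.

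Suppose $1\le|\lambda|\le2^J$, and let $j_*$ be the largest $j$ with $\theta_j|\lambda|\le1$. Then $\theta_{j_*}|\lambda|>1/2$. Hoeffding's inequality gives two bounds.

- For $j\le j_*$ the mean has the sign of $\lambda$. A stop with the wrong sign has probability at most $e^{-L/32}$.
- At $j_*$ the mean has modulus at least $\sin(1/2)>1/4+1/5$. Failure to stop with the right sign has probability at most $e^{-L/50}$.

Thus, except with probability $(J+2)e^{-L/50}$, the test stops by stage $j_*$ and $M={\rm sgn}\,\lambda$. For $\lambda=0$, the first bound shows that $M=-1$ has negligible probability. By Eq. (12), the weight of $|\lambda|>2^J$ is at most $e^{-(NL-1)/(2N)}$, which is also negligible.

Since $V$ commutes with $G$,

$$
\|(V^\dagger MV-A)\psi_0\|^2=4\Pr[M\ne{\rm sgn}\,G].
$$

Summing the errors over the lines shows that $\|(U_1-U_0)\psi_0\|$ is negligible.

We need two further properties. First, stage $j$ is active together with $G^2>\theta_j^{-2}$ only with negligible probability. Second, each occupation number has probability at most $v_k\le1/N$, so

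$$
\Pr[\text{stage }j\text{ is active}]\le\frac{2}{N\theta_j^2}+\text{negligible}. \tag{A2}
$$

Both properties also hold during $V^\dagger$. There the state is, up to a negligible error, $A$ applied to the corresponding state of the forward pass, and $A$ commutes with $G^2$ and $\Pi_j$.

## Appendix B: Decomposition into bounded kicks

### 1. Product formula

Write $G=\frac12[\sigma^x\Phi(u)+\sigma^y\Phi(-iu)]$. For every even $q$, there is a finite product $\mathcal P(t)$ of exponentials of these two terms, with real coefficients, whose Taylor series agrees with that of $e^{-itG}$ through order $q$ [22]. For $|t|\le1$,

$$
\|(\mathcal P(t)-e^{-itG})\psi\|\le C|t|^{q+1}\,\|(G^2+1)^{(q+1)/2}\psi\| . \tag{B1}
$$

To prove this, differentiate $\mathcal P(t)$ a total of $q+1$ times. Each resulting term contains $q+1$ field factors. Each exponential is a sum of two qubit projectors multiplied by displacements of bounded amplitude. Moving a field to the right through such a displacement only adds a bounded constant. Taylor's theorem then gives Eq. (B1).

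Set

$$
\ell=\lceil D/\varepsilon\rceil,\qquad r=\lceil\xi^{1/(2\ell)}\rceil,\qquad q=2\ell^2 .
$$

Replace each gate (A1) by $\mathcal P(\theta_j\Pi_jZ/2r)^r$, and treat the inverse gates in the same way. Call the resulting circuit $U_2$.

The replacement is exact when the stage is inactive. The exact gate preserves the subspace $G^2\le\theta_j^{-2}$, and on it Eq. (B1) bounds the error by $Cr^{-q}\le CN^{-D}$. The remaining component is negligible by Appendix A.

Telescoping along the states of $U_1$ shows that $\|(U_2-U_1)\psi_0\|$ is small. The same holds for the circuits truncated after any gate. Activity does not change within a stage, so in $U_2$

$$
\Pr[\text{stage }j\text{ is active}]\le\frac3{N\theta_j^2}. \tag{B2}
$$

Run all lines in parallel. The circuit then consists of $R=O(r\ln^3N)$ slots, and $R^\ell\le\xi$ for large $N$. Two slots apply the gates $M_k$ and $\sigma_k^x$, which involve the medium alone. Every other slot $s$ applies a *kick*

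$$
\exp\Big[-i\sum_kY_{sk}\Phi(z_su_k)\Big]. \tag{B3}
$$

Here $Y_{sk}$ is $\Pi_jZ\sigma^x$ or $\Pi_jZ\sigma^y$ for line $k$, and the complex number $z_s$ satisfies $|z_s|\le\theta_j$ for large $N$. Within a slot, the $Y_{sk}$ commute and have eigenvalues $y_k\in\{0,\pm1\}$.

### 2. Truncation

Call a joint eigenvalue $y$ *good* if

$$
\sup_\varphi\Big|\sum_kz_sy_ke^{ik\varphi}\Big|\le L . \tag{B4}
$$

Before any kick of $U_2$, the $y_k$ are independent, because the lines evolve independently. They are also symmetrically distributed. Indeed, the parity $(-1)^{G_k^2}$ commutes with the initial density matrix of mode $k$ and its qubits, and with all preceding gates, while it anticommutes with $Y_{sk}$.

At fixed $\varphi$, the real and imaginary parts of the sum in Eq. (B4) therefore have independent centered terms bounded by one. By Eq. (B2), their variances are at most $3K/N\le6$. Bernstein's inequality shows that either part exceeds $L/4$ in modulus with probability at most $4e^{-c'L}$, for an absolute $c'>0$.

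The derivative of the sum with respect to $\varphi$ is at most $K^2$. A union bound over $K^2$ equally spaced values of $\varphi$ thus shows that $y$ is good except with negligible probability.

From now on, multiply every $Y_{sk}$ by the projector onto the good eigenvalues of its slot. These operators remain commuting Hermitian contractions. Call the new circuit $U_3$. Each replacement changes the corresponding state of $U_2$ by at most $2\Pr[y\text{ is not good}]^{1/2}$. Hence $\|(U_3-U_2)\psi_0\|$ is negligible.

## Appendix C: Exact solution of the hot stroke

### 1. Pulse shapes

Slot $s$ occupies the interval $((s-1)\tau,s\tau)$. Although the bath evolves between slots, every pulse must address the same modes $a_k$. We arrange this by imposing moment conditions.

Choose real $\varphi_0,\dots,\varphi_{\ell-1}\in C_c^\infty(0,1)$ with $\int\varphi_i(v)v^m\,dv=\delta_{im}$ for $0\le m<\ell$. They exist because the monomials are linearly independent. Define

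$$
f_s(v)=\sum_{i<\ell}(1-s)^i\varphi_i(v-s+1),\qquad F_s(t)=\tau^{-1}f_s(t/\tau).
$$

For a polynomial $w$ of degree less than $\ell$, expansion about $s-1$ gives $\int f_s(v)w(v)\,dv=w(0)$. Moreover, $\|f_s^{(m)}\|_\infty\le C_mR^\ell\le C_m\xi$.

Let $\hat F_s(\nu)=\int F_s(t)e^{-i\nu t}dt$. Taylor's theorem, integration by parts and Eq. (10) give

$$
\begin{aligned}
|\hat F_s(\nu)-1|&\le C\xi\,(R\kappa\tau)^\ell\le CN^{-D}&&\text{for }|\nu|\le\kappa,\\
|\hat F_s(\nu)|&\le C_m\,\xi^{1-5m}\quad\text{for every }m&&\text{for }|\nu|\ge\Delta/2 .
\end{aligned} \tag{C1}
$$

During a kick slot, choose

$$
X(t)=\frac{2F_s(t)}{g}\sum_kY_{sk}\,{\rm Re}\big(z_se^{i\omega_kt}\big). \tag{C2}
$$

Since $g\tau=\xi^{3/2}/\sqrt{2\pi}$, Eq. (B4) gives

$$
\|X(t)\|\le CL\,\xi^{-1/2}\le1
$$

for large $N$. The control is therefore admissible. In the two remaining slots, set $X=0$ and generate the gates with $H_S$.

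### 2. Propagator

Work in the interaction picture of $H_B$. Within a slot the operators $X(t)$ commute, and the commutator of two bath fields is a number. The Magnus series therefore ends at second order.

The second-order term is a phase depending only on the $Y_{sk}$. We cancel it with a Hamiltonian $H_S$ that is a function of those same operators. The exact propagator of the slot is then

$$
W_s=\exp\Big[-i\sum_kY_{sk}\Phi(h_{sk})\Big],
\qquad
h_{sk}(\omega)=\big[z_s\hat F_s(\omega-\omega_k)+\bar z_s\hat F_s(\omega+\omega_k)\big]\sum_lu_l(\omega). \tag{C3}
$$

This includes the counter-rotating terms and the cross-talk between lines. By Eq. (C1), the $L^2$ norm $\|h_{sk}-z_su_k\|$ is small. In particular, $\|h_{sk}\|\le2$. Let $U$ denote the exact propagator of the whole stroke.

Conjugating $\Phi(f)$ by $W_s$ adds an operator of norm at most $2\sum_k|\langle f,h_{sk}\rangle|$, and the same holds for the kicks (B3) with their own functions. Consequently, for $f$ supported in $[1/2,1]$ and any intermediate state $\psi$ of $U$ or $U_3$,

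$$
\|\Phi(f)\psi\|\le\big(\sqrt{4N+1}+4KR\big)\|f\| . \tag{C4}
$$

This also holds after a fraction of a kick. Duhamel's formula and Eq. (C4) show that $\|(U-U_3)\psi_0\|$ is small. Together with Appendices A and B, this gives

$$
\|(U-U_0)\psi_0\|\ \text{ is small}. \tag{C5}
$$

### 3. Heat

The bath energy is unbounded, so it needs a separate estimate. The displacement formula gives

$$
\Xi_s:=W_s^\dagger\tilde H_BW_s-\tilde H_B
=\sum_kY_{sk}\Phi(i\omega h_{sk})+\int\omega\Big|\sum_kY_{sk}h_{sk}(\omega)\Big|^2d\omega .
$$

If $U_{<s}$ is the propagator before slot $s$, then

$$
U^\dagger\tilde H_BU-\tilde H_B=\sum_sU_{<s}^\dagger\,\Xi_s\,U_{<s}. \tag{C6}
$$

Recall that $\tilde H_B\psi_0=0$ and $R\le N$. Equations (C4) and (C6) bound $\|\tilde H_BU\psi_0\|$ by an absolute power of $N$, and Eq. (14) gives $\|\tilde H_BU_0\psi_0\|=O(N)$.

For a self-adjoint operator $O$,

$$
|\langle\psi,O\psi\rangle-\langle\psi',O\psi'\rangle|\le\|\psi-\psi'\|\big(\|O\psi\|+\|O\psi'\|\big). \tag{C7}
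$$

Applying this with $O=\tilde H_B$ and using Eq. (C5), we conclude that the heat of the stroke differs from $Q_H^{(0)}$ by a small amount.

## Appendix D: Repeated cycles

The cold stroke lasts $t_c-R\tau\ge t_c/2$. During it, each work qubit has Hamiltonian $(T_C/\xi)|1\rangle\langle1|$ and each ancilla has Hamiltonian $T_CL\,|-\rangle\langle-|$. We use the dissipator of Ref. [8] on each qubit, so that the qubit is replaced by its Gibbs state at rate $\Gamma$.

A given qubit escapes replacement with probability at most $e^{-\xi^8/2}$. A replaced ancilla is in $|-\rangle$ with probability at most $e^{-L}$. Condition on the classical record of these events. Outside a set of records of negligible probability, the next cycle starts with a fresh medium, uncorrelated with the bath, whose ancillas are all in $|+\rangle$. The first cycle starts from the cold Gibbs state, so the same holds for it.

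It remains to control what earlier cycles have done to the hot bath. Place the start of the current cycle at $t=0$. For any record, the past evolution is a unitary $U_-$ on the bath and on the qubit copies used so far. The cycle run $\mu$ periods earlier used the functions $e^{i\omega\mu t_c}h_{sk}$. Therefore

$$
\|U_-^\dagger\Phi(f)U_--\Phi(f)\|
\le2\sum_{\mu\ge1}\sum_{s,k}\Big|\int\bar f\,h_{sk}\,e^{i\omega\mu t_c}\,d\omega\Big| . \tag{D1}
$$

The current cycle involves only $f=h_{s'k'}$ and $f=i\omega h_{s'k'}$. For these choices, $\bar fh_{sk}$ is smooth and supported on $K$ intervals of length $2\kappa$. Since $R\tau\le1/\kappa$, its $m$th derivative is bounded by $C_m\xi^2\kappa^{-1-m}$.

Integrating by parts $m$ times bounds each integral in Eq. (D1) by

$$
C_mK\xi^2(\mu\kappa t_c)^{-m}=C_mK\xi^2(\mu\xi)^{-m}.
$$

The sum in Eq. (D1) is thus negligible, uniformly in the number of past cycles.

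For these functions $f$, Eq. (C4) consequently holds after any history, up to a negligible additive term. By Eq. (C6), the conditional heat of a hot stroke is always bounded by an absolute power of $N$. The exceptional records therefore contribute negligibly to the mean heat.

For every other record, the operators of the fresh medium commute with $U_-$. Equation (D1) and Duhamel's formula then show that

$$
U_-^\dagger W_sU_--W_s
\qquad\text{and}\qquad
U_-^\dagger\,\Xi_s\,U_--\Xi_s
$$

are negligible in operator norm. Apply Eq. (C7) to each term of Eq. (C6), using the field bound just established. The hot heat of the current cycle differs negligibly from the one computed in Appendix C. It therefore equals $Q_H^{(0)}$ up to a small error.

The same operator estimate and Eq. (C5) show that the medium enters the cold stroke at small trace distance from its ideal state. It leaves at negligible trace distance from the state with work populations $p$ and ancillas in $|+\rangle$. The cold-stroke Hamiltonian is constant and has norm $O(N^3)$, so the cold heat equals $Q_C^{(0)}$ up to a small error. This proves the Proposition. ∎

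## References

[1] V. Cavina, A. Mari, A. Carlini and V. Giovannetti, Phys. Rev. A **98**, 012139 (2018).

[2] P. A. Erdman, V. Cavina, R. Fazio, F. Taddei and V. Giovannetti, New J. Phys. **21**, 103049 (2019).

[3] N. Shiraishi, K. Saito and H. Tasaki, Phys. Rev. Lett. **117**, 190601 (2016).

[4] N. Shiraishi and H. Tajima, Phys. Rev. E **96**, 022138 (2017).

[5] H. Tajima and K. Funo, Phys. Rev. Lett. **127**, 190604 (2021).

[6] K. Funo and H. Tajima, arXiv:2408.04280.

[7] S. Toma, A. Noguchi, K. Funo and H. Tajima, arXiv:2607.08713.

[8] P. Abiuso and V. Giovannetti, Phys. Rev. A **99**, 052106 (2019).

[9] V. Mukherjee, A. G. Kofman and G. Kurizki, arXiv:1905.00665.

[10] A. Das and V. Mukherjee, arXiv:2004.08155.

[11] M. Xu, J. T. Stockburger, G. Kurizki and J. Ankerhold, arXiv:2109.12224.

[12] K. Ptaszyński, Phys. Rev. E **106**, 014114 (2022).

[13] L. Lautenbacher, G. Spaventa, S. F. Huelga and M. B. Plenio, arXiv:2608.28488.

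[14] H. Shim and J. Yeo, arXiv:2606.01750.

[15] K. Funo, T. Van Vu and K. Saito, arXiv:2604.25245.

[16] E. Taylor and D. Segal, Phys. Rev. Lett. **114**, 220401 (2015).

[17] L. Susskind and J. Glogower, Physics **1**, 49 (1964).

[18] D. K. L. Oi, V. Potoček and J. Jeffers, Phys. Rev. Lett. **110**, 210504 (2013).

[19] A. Yu. Kitaev, arXiv:quant-ph/9511026.

[20] A. Ambainis, arXiv:1010.4458.

[21] C. H. Bennett, IBM J. Res. Dev. **17**, 525 (1973).

[22] M. Suzuki, J. Math. Phys. **32**, 400 (1991).

[23] R. Salem and A. Zygmund, Acta Math. **91**, 245 (1954).

[24] H. Spohn, J. Math. Phys. **19**, 1227 (1978).

[25] H. Araki and E. J. Woods, J. Math. Phys. **4**, 637 (1963).

[26] M. Esposito, K. Lindenberg and C. Van den Broeck, New J. Phys. **12**, 013013 (2010).
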